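\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\loc{{\rm loc}}
\def\E{{\mathcal E}}

\begin{document}

\title[The limit case of $(p,q)$-growth: a short proof]{Lipschitz regularity under $(p,q)$-growth with\\ Sobolev coefficients: a short proof of the limit case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eleuteri, Marcellini, Mascolo and Passarelli di Napoli on the local Lipschitz continuity of minimizers of $\int_\Omega F(x,Dz)\,dx$, where $F$ has $(p,q)$-growth, its $x$-derivatives are controlled by a function in $L^r\log^\alpha L$, and
\[
\frac qp=1+\frac1n-\frac1r .
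\]
The estimate comes from one level set inequality for one directional derivative. The argument is the same for all $n\ge2$ and uses no upper bound on $F_{\xi\xi}$. For $r>n$ it also gives Lipschitz continuity when $\alpha=0$.
\end{abstract}

\maketitle

\section{Introduction}

We consider scalar local minimizers of
\begin{equation}\label{functional}
\int_\Omega F(x,Dz)\,dx ,
\end{equation}
where $\Omega\subset\R^n$ is open and bounded, $n\ge2$, and $F$ has $(p,q)$-growth in the sense of Marcellini \cite{M89,M91}. When the dependence on $x$ is of class $W^{1,r}$, $r>n$, Eleuteri, Marcellini and Mascolo \cite{EMM} proved local Lipschitz continuity under the condition
\begin{equation}\label{gap}
\frac qp<1+\frac1n-\frac1r .
\end{equation}
De Filippis and Mingione \cite[Section 1.1]{DFM} reached equality for the double phase functional. For general integrands depending on $x$ and $|\xi|$, equality was reached by Eleuteri, Marcellini, Mascolo and Passarelli di Napoli \cite{EMMP}, with logarithmically better coefficients. Their proof also covers \eqref{gap} and the case $p=q$, $r=n$ of \cite{CGHP}, and it was extended to general growth in \cite{EP}. Our purpose is to prove the theorems of \cite{EMMP} by simpler means.

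Let $F(x,\xi)=\tilde F(x,|\xi|)\ge0$ be a Carath\'eodory function with $F(x,0)=0$, of class $C^2$ in $\xi\neq0$, and such that $F_\xi(\cdot,\xi)$ is weakly differentiable. We suppose that, for some $1<p\le q$, $\lambda,L>0$ and $\mu\in[0,1]$,
\begin{align}
F_{\xi\xi}(x,\xi)&\ge\lambda(\mu^2+|\xi|^2)^{\frac{p-2}2}I,\label{ell}\\
|F_{\xi x}(x,\xi)|&\le h(x)(\mu^2+|\xi|^2)^{\frac{q-1}2},\label{xdep}\\
F(x,\xi)&\le L(1+|\xi|)^q\label{growth}
\end{align}
for a.e.\ $x\in\Omega$ and all $\xi\ne0$. On $h\ge0$ we require, for some $r\ge n$ and $\alpha\ge0$,
\begin{equation}\label{hint}
N_R:=\int_{B_R}h^r\log^\alpha(e+h)\,dx<\infty\qquad\text{for all }B_R\Subset\Omega .
\end{equation}

This is the setting of \cite[(1.3)--(1.6)]{EMMP}, with the upper bound on the Hessian left out. There $F_{\xi\xi}\le(1+\Lambda(\mu^2+|\xi|^2)^{(q-2)/2})I$ is assumed and $q$-growth is recorded as a consequence; we keep only the $q$-growth. Since $\tilde F_t/t$ is an eigenvalue of $F_{\xi\xi}$, \eqref{growth} does follow if $q\ge2$, and it follows for all $q$ if the summand $1$ is omitted, as in \cite{EP}. For $q<2$ that summand would by itself allow quadratic growth. In this range the $q$-growth stated in \cite{EMMP} has to be counted among its hypotheses (see Remark \ref{rem}), and we make no claim for integrands that violate it.

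\begin{definition}
A function $u\in W^{1,1}_\loc(\Omega)$ with $F(x,Du)\in L^1_\loc(\Omega)$ is a local minimizer of \eqref{functional} if, whenever $\phi\in W^{1,1}(\Omega)$ has compact support,
\[
\int_{\operatorname{supp}\phi}F(x,Du)\,dx\le\int_{\operatorname{supp}\phi}F(x,Du+D\phi)\,dx .
\]
\end{definition}

In the next three theorems \eqref{ell}--\eqref{hint} are in force, $u\in W^{1,p}_\loc(\Omega)$ is a local minimizer, and $B_\rho\Subset B_R\Subset\Omega$ are concentric balls. We write
\[
\E_R=\int_{B_R}(1+|Du|^p)\,dx,\qquad \kappa=p-n(q-p).
\]
The constant $C$ depends on $n,r,p,q,\lambda,L,\alpha$ and an upper bound for $N_R$. The main result is the limit case.

\begin{theorem}\label{main}
Let $r>n$, $\alpha\ge0$ and $\frac qp=1+\frac1n-\frac1r$. Then $u\in W^{1,\infty}_\loc(\Omega)$. If $\alpha>0$, then
\begin{equation}\label{est}
\|Du\|_{L^\infty(B_\rho)}\le G(C\E_R)+C\left(\frac{\E_R}{(R-\rho)^n}\right)^{\frac1\kappa},
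\end{equation}
where
\begin{equation}\label{G}
G(t)=0\ \text{ for }t\le1,\qquad G(t)=t^{\frac1p}\exp\Big(\tfrac1p\,t^{\frac{r-n}{\alpha n}}\Big)\ \text{ for }t>1 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.2]{EMMP} with its estimate, because
\[
G(t)\le\exp\Big(\tfrac r{2p}\,t^{\frac{2(r-n)}{\alpha n}}\Big)t^{\frac r{np}}
\qquad\text{and}\qquad
\E_R\le C\int_{B_R}\big(1+F(x,Du)\big)\,dx .
\]
The other two results of \cite{EMMP} follow from the same argument. In the first, the condition $\alpha>4n$ becomes $\alpha>n$; for integrands of product form compare \cite[Section 1.3]{DFM}.

\begin{theorem}\label{main2}
Let $r=n$, $p=q$ and $\alpha>n$. Then $u\in W^{1,\infty}_\loc(\Omega)$ and \eqref{est} holds with $G(t)=t^{1/p}$. Hence, with $C$ depending also on $\operatorname{diam}\Omega$,
\[
\|Du\|_{L^\infty(B_\rho)}^p\le C(R-\rho)^{-n}\E_R .
\]
\end{theorem}

\begin{theorem}\label{main3}
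Let \eqref{gap} hold and let $\alpha=0$. Then $u\in W^{1,\infty}_\loc(\Omega)$ and \eqref{est} holds with
$G(t)=t^{\frac{r-n}{p(r-n)-rn(q-p)}}$.
\end{theorem}

The proof has three steps.
\begin{itemize}
\item For a smooth solution, on a ball where the gradient is at most a fixed multiple of $M$, we prove a Caccioppoli inequality for a directional derivative truncated at a level $k\ge M$. All powers of the gradient then reduce to powers of $M$.
\item We find such a ball by maximizing a weighted gradient, and shrink it to its center. This gives the a priori estimate.
\item We continue the integrand linearly at infinity, apart from a fixed term of $p$-growth, then mollify and pass to the limit.
\end{itemize}
The limit case needs no separate device. The coefficient $h$ is integrated only over a set $A$ where $|Du|>M$, so that $|A|\le\E_R/M^p$, and it enters through
\[
M^{q-p}|A|^{\frac1n-\frac1r}\|h\|_{L^r(A)}\le\E_R^{\frac1n-\frac1r}\|h\|_{L^r(A)} .
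\]
The powers of $M$ cancel, and the last factor is small for large $M$ because $|A|$ is small. This observation replaces the Moser iteration of \cite{EMMP,EP} and what goes with it in \cite{EMMP}: the splitting of $h$ at each exponent, the infinite products, the conjugate functions and the final reabsorption.

The tools are known. The induction in Section 4 is an elementary form of the pointwise De Giorgi iteration of Kilpel\"ainen and Mal\'y \cite{KM}, which was applied to nonuniformly elliptic problems in \cite{BM,DFM}. The weighted maximum is a standard device of geometric analysis, see Schoen \cite{S}. Gradient bounds that do not involve an upper bound for the Hessian appear in Fonseca and Fusco \cite{FF}. Approximation from below of radial integrands is used in \cite{CGM} and in \cite{EMMP}; we give an explicit version with a full proof.

\section{Preliminary results}

The letter $C$ stands for a positive constant that may change between occurrences. We fix $B_R\Subset\Omega$ and set $\delta=\frac1n-\frac1r$. In all three theorems
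\[
0\le q-p\le p\delta,\qquad\text{and so}\qquad\kappa\ge\frac{pn}r>0 .
\]
The function $h$ will be measured by the nondecreasing functions
\[
\omega(t)=\sup_{A\subset B_R,\ |A|\le t}\|h\|_{L^r(A)},\qquad
\Sigma(t)=\sum_{j=0}^\infty(4^{-nj}t)^\delta\,\omega(4^{-nj}t).
\]

\begin{lemma}\label{modulus}
We have $\omega(t)\to0$ as $t\to0$, and
\[
\omega(t)\le C(r,\alpha,N_R)\log^{-\alpha/r}(e+1/t)\qquad\text{for all }t>0 .
\]
\end{lemma}

\begin{proof}
The first claim is the absolute continuity of the integral. For $t\ge1$ the second follows from $\omega^r\le N_R$. For $|A|\le t<1$, splitting $A$ at the level $h=t^{-1/(2r)}$ gives
\[
\int_Ah^r\,dx\le t^{1/2}+N_R\log^{-\alpha}\big(e+t^{-1/(2r)}\big)\le C\log^{-\alpha}(e+1/t).\qedhere
\]
\end{proof}

The only regularity result we quote is the classical one for smooth, uniformly elliptic integrands; see \cite[Chapters 8 and 10]{Giusti} or \cite[Chapters 4 and 5]{LU}. It justifies differentiating the approximating equations, and no estimate is taken from it.

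\begin{lemma}\label{classical}
Let $B$ be a ball and $p>1$. Let $0\le\Phi\in C^\infty(\overline B\times\R^n)$ satisfy, for some $c>0$,
\[
c(1+|\xi|)^{p-2}I\le\Phi_{\xi\xi}\le c^{-1}(1+|\xi|)^{p-2}I,\qquad|\Phi_{\xi x}|\le c^{-1}(1+|\xi|)^{p-1}.
\]
For every $u\in W^{1,p}(B)$, the integral $\int_B\Phi(x,Dv)\,dx$ has a minimizer $v$ in $u+W^{1,p}_0(B)$. It belongs to $C^\infty(B)$ and solves $\operatorname{div}\Phi_\xi(x,Dv)=0$.
\end{lemma}

\section{A Caccioppoli type inequality}

In this section and the next, $\Phi$ is smooth and $v$ is a smooth solution of $\operatorname{div}\Phi_\xi(x,Dv)=0$ near a closed ball $\overline B_d(y)$. We assume that for $x\in B_d(y)$ and $|\xi|\ge1$
\begin{equation}\label{struct}
\Phi_{\xi\xi}\ge K^{-1}|\xi|^{p-2}I,\qquad|\Phi_\xi|\le K|\xi|^{q-1},\qquad|\Phi_{\xi x}|\le Kb(x)|\xi|^{q-1},
\end{equation}
where
\begin{equation}\label{b}
\|b\|_{L^r(A)}\le\omega(|A|)\qquad\text{for all measurable }A\subset B_d(y).
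\end{equation}

\begin{lemma}\label{cacc}
Let $M\ge1$ and suppose that $|Dv|\le2^{1+n/\kappa}M$ in $B_t(x_0)\subset B_d(y)$. Fix a unit vector $\nu$ and set $A(k,t)=\{x\in B_t(x_0):\partial_\nu v>k\}$. If $l>k\ge M$ and $|A(k,t)|\le a$, then
\begin{equation}\label{level}
(l-k)\,|A(l,t/2)|^{1-\frac1n}\le C_0M^{1+q-p}a^{1-\frac1n}\Big(a^\delta\omega(a)+\frac{a^{1/n}}t\Big),
\end{equation}
with $C_0=C_0(n,p,q,K)$.
\end{lemma}

\begin{proof}
Write $A=A(k,t)$, $z=(\partial_\nu v-k)_+$ and $\sigma=\Phi_\xi(x,Dv)$. Take $\eta\in C_0^\infty(B_t(x_0))$ with $0\le\eta\le1$, $\eta=1$ on $B_{t/2}(x_0)$ and $|D\eta|^2+|D^2\eta|\le C/t^2$. The field
\[
\partial_\nu\sigma=\Phi_{\xi\xi}(x,Dv)\,D\partial_\nu v+\Phi_{\xi x}(x,Dv)\,\nu
\]
is divergence free. We test it with $\eta^2z$ and integrate the cut-off term by parts:
\begin{align*}
\int\eta^2\,\partial_\nu\sigma\cdot Dz\,dx&=-\int z\,\partial_\nu\sigma\cdot D(\eta^2)\,dx\\
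&=\int\sigma\cdot\big(\partial_\nu z\,D(\eta^2)+z\,\partial_\nu D(\eta^2)\big)\,dx .
\end{align*}
All the integrands vanish a.e.\ outside $A$. On $A$ we have $Dz=D\partial_\nu v$, $M\le|Dv|\le CM$ and $z\le CM$. Thus \eqref{struct} gives
\[
M^{p-2}\int\eta^2|Dz|^2dx\le CM^{q-1}\int_A\Big[\Big(b+\frac1t\Big)\eta|Dz|+\frac M{t^2}\Big]dx .
\]
By Young's inequality and $M^{q-p}\ge1$ we obtain the Caccioppoli inequality
\[
\|D(\eta z)\|_{L^2}\le CM^{1+q-p}\,\|b+1/t\|_{L^2(A)} .
\]
The Sobolev inequality in $W^{1,1}_0$ and H\"older's inequality now yield
\begin{align*}
(l-k)|A(l,t/2)|^{1-\frac1n}&\le\|\eta z\|_{L^{n/(n-1)}}\le C|A|^{\frac12}\|D(\eta z)\|_{L^2}\\
&\le CM^{1+q-p}|A|^{1-\frac1n}\|b+1/t\|_{L^n(A)} .
\end{align*}
Finally $\|b\|_{L^n(A)}\le a^\delta\omega(a)$ by H\"older's inequality and \eqref{b}.
\end{proof}

\section{The a priori estimate}

Set $C_1=4^{n-1}C_0$. Given $E>0$, call a number $T>0$ \emph{admissible} if
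\[
C_1T^{q-p}\,\Sigma(E/T^p)\le\tfrac12 .
\]
Let $T(E)\in[0,\infty]$ be the infimum of the admissible numbers. Since $q-p\le p\delta$, the left hand side is nonincreasing in $T$, so every $T>T(E)$ is admissible.

\begin{theorem}\label{apriori}
Assume \eqref{struct} and \eqref{b}, and let $E\ge\int_{B_d(y)}(1+|Dv|^p)\,dx$. Then
\[
|Dv(y)|\le2T(E)+C\,(E/d^n)^{1/\kappa},\qquad C=C(n,p,q,K).
\]
\end{theorem}

\begin{proof}
Since $E/d^n\ge|B_1|$, we may assume $|Dv(y)|>2\max\{1,T(E)\}$. Let $x_0$ be a maximum point of $(d-|x-y|)^n|Dv(x)|^\kappa$ on $\overline B_d(y)$. Define $s,M>0$ and the unit vector $\nu$ by
\[
2s=d-|x_0-y|,\qquad Dv(x_0)=2M\nu .
\]
Comparison with the point $y$ gives
\begin{equation}\label{pick}
d^n|Dv(y)|^\kappa\le(2s)^n(2M)^\kappa .
\end{equation}
In particular $2M\ge|Dv(y)|$, so $M>1$ and $M$ is admissible. On $B_s(x_0)$ we have $d-|x-y|\ge s$, and therefore $|Dv|\le2^{1+n/\kappa}M$. Thus Lemma \ref{cacc} applies for all $t\le s$.

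Put $t_j=2^{-j}s$ and $a_j=4^{-nj}E/M^p$, and define increasing levels by
\[
k_0=M,\qquad k_{j+1}=k_j+C_1M^{1+q-p}\Big(a_j^\delta\omega(a_j)+\frac{a_j^{1/n}}{t_j}\Big).
\]
Then $|A(k_j,t_j)|\le a_j$ for all $j$. Indeed, for $j=0$ this is Chebyshev's inequality, and if it holds for $j$, then \eqref{level} gives
\[
|A(k_{j+1},t_{j+1})|^{1-\frac1n}\le4^{1-n}a_j^{1-\frac1n}=a_{j+1}^{1-\frac1n}.
\]
If we had $\sup_jk_j<2M=\partial_\nu v(x_0)$, then by continuity $A(k_j,t_j)$ would be the whole ball $B_{t_j}(x_0)$ for large $j$. This is impossible, as $a_j/t_j^n\to0$. Hence the increments $k_{j+1}-k_j$ add up to at least $M$, that is,
\[
1\le C_1M^{q-p}\,\Sigma(E/M^p)+2C_1M^{q-p}\,\frac{(E/M^p)^{1/n}}s .
\]
The first term on the right is at most $\frac12$, because $M$ is admissible. So the second is at least $\frac12$, which means $s^nM^\kappa\le(4C_1)^nE$. We conclude by \eqref{pick}.
\end{proof}

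The three theorems differ only in the size of $T(E)$.

\begin{lemma}\label{threshold}
Under the assumptions of any of Theorems \ref{main}, \ref{main2} and \ref{main3}, $T(E)$ is finite. Moreover $2T(E)\le G(CE)$ with the corresponding function $G$, provided $\alpha>0$ in Theorem \ref{main}. Here $C=C(n,r,p,q,K,\alpha,N_R)$.
\end{lemma}

\begin{proof}
\emph{Case $r=n$, $p=q$, $\alpha>n$.} By Lemma \ref{modulus} and dominated convergence,
\[
\Sigma(t)\le C\sum_{j\ge0}\log^{-\alpha/n}(e+4^{nj}/t)\to0\qquad\text{as }t\to0 .
\]
Hence $T=(CE)^{1/p}$ is admissible for $C$ large.

In the remaining cases $\delta>0$, and summing a geometric series gives
\begin{equation}\label{geom}
2C_1T^{q-p}\,\Sigma(E/T^p)\le CT^{q-p-p\delta}E^\delta\,\omega(E/T^p).
\end{equation}

\emph{Case $q-p<p\delta$.} Since $\omega$ is bounded, $T=(CE)^\gamma$ is admissible, where
\[
\gamma=\frac\delta{p\delta-(q-p)}=\frac{r-n}{p(r-n)-rn(q-p)} .
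\]

\emph{Case $q-p=p\delta$.} The right hand side of \eqref{geom} tends to $0$ as $T\to\infty$, so $T(E)<\infty$. Let now $\alpha>0$ and $\tau=C'E$, with $C'\ge2^p$ large. By Lemma \ref{modulus} the right hand side of \eqref{geom} is at most $\tau^\delta\log^{-\alpha/r}(e+(2T)^p/\tau)$. Thus $T$ is admissible as soon as
\[
\log\big(e+(2T)^p/\tau\big)\ge\tau^{\frac{\delta r}\alpha}=\tau^{\frac{r-n}{\alpha n}} .
\]
If $\tau\le1$ this holds for every $T>0$. If $\tau>1$ it holds for $2T=G(\tau)$, with $G$ as in \eqref{G}.
\end{proof}

\section{The approximation}

The radial structure of $F$ enters the proof only in this section. Let $B=B_R$, and let $\varphi_\varepsilon\ge0$ be a standard mollifier supported in $B_\varepsilon(0)$.

\begin{lemma}\label{approx}
There are numbers $\varepsilon_k\to0$, smooth integrands $F_k$, and solutions $u_k\in C^\infty(B)$ of $\operatorname{div}(F_k)_\xi(x,Du_k)=0$ such that:
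\begin{itemize}
\item[i)] $F_k$ satisfies \eqref{struct} on $B$, with $b=h*\varphi_{\varepsilon_k}$ and $K=K(n,p,q,\lambda,L)$;
\item[ii)] $u_k\rightharpoonup u$ in $W^{1,p}(B)$, and $\int_B(1+|Du_k|^p)\,dx\le2^{p+2}\E_R$ for large $k$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Truncation.} Write $F=P+H$, where
\[
P(\xi)=\frac\lambda{p^2}\big((\mu^2+|\xi|^2)^{\frac p2}-\mu^p\big).
\]
The eigenvalues of $P_{\xi\xi}$ lie between $c(p)\lambda(\mu^2+|\xi|^2)^{(p-2)/2}$ and $\lambda(\mu^2+|\xi|^2)^{(p-2)/2}$, with $c(p)>0$. By \eqref{ell}, $H(x,\cdot)$ is convex on lines missing the origin, hence on all lines by continuity. As it is radial and vanishes at $0$, we have $H(x,\xi)=\int_0^{|\xi|}g(x,t)\,dt$ with $g\ge0$ nondecreasing in $t$. From \eqref{growth}, the monotonicity of $g$, and \eqref{xdep} we get
\begin{equation}\label{g}
g(x,t)\le2^qL(1+t)^{q-1},\qquad|D_xg(x,t)|\le h(x)(1+t)^{q-1}.
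\end{equation}
The functions
\[
H_k(x,\xi)=\int_0^{|\xi|}g(x,\min\{t,k\})\,dt,\qquad k=2,3,\dots,
\]
are nonnegative and convex in $\xi$, and they increase to $H$. We write $\mathcal F(v)$, $\mathcal P(v)$, $\mathcal H(v)$, $\mathcal H_k(v)$ for the integrals over $B$ of $F$, $P$, $H$, $H_k$ evaluated at $Dv$.

\emph{Mollification.} For $\varepsilon<\min\{\frac12,\operatorname{dist}(B,\partial\Omega)\}$, let $F_{k,\varepsilon}$ be the convolution of $P+H_k$ with $\varphi_\varepsilon(x)\varphi_\varepsilon(\xi)$. Then $(F_{k,\varepsilon})_{\xi\xi}\ge P_{\xi\xi}*\varphi_\varepsilon$, and
\[
(H_k)_\xi=g(x,\min\{|\xi|,k\})\,\frac\xi{|\xi|}.
\]
Together with \eqref{g}, these two facts give \eqref{struct} with $b=h*\varphi_\varepsilon$ and $K$ independent of $k$ and $\varepsilon$.

Moreover $F_{k,\varepsilon}$ satisfies the assumptions of Lemma \ref{classical}, with $c$ depending on $k$ and $\varepsilon$. For $|\xi|\le k+1$ this holds by compactness, since $F_{k,\varepsilon}$ is smooth with positive definite Hessian. For larger $|\xi|$ it holds because
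\[
|(H_k)_{\xi\xi}|\le C_k|\xi|^{-1}\le C_k|\xi|^{p-2},\qquad|(H_k)_{\xi x}|\le C_kh\qquad\text{for }|\xi|>k .
\]

Estimating separately the translations in $\xi$ and in $x$, we find
\[
|F_{k,\varepsilon}-P-H_k|(x,\xi)\le C_k\,\varepsilon\,(1+|\xi|^p)+\beta_\varepsilon(x)(1+|\xi|),
\]
where
\[
\beta_\varepsilon(x)=\int\varphi_\varepsilon(y)\Big[\int_0^k|g(x-y,t)-g(x,t)|\,dt+|g(x-y,k)-g(x,k)|\Big]dy .
\]
Since $g$ is bounded for $t\le k$, the continuity of translations gives $\beta_\varepsilon\to0$ in $L^{p/(p-1)}(B)$ as $\varepsilon\to0$. By H\"older's inequality we can therefore choose $\varepsilon_k\le1/k$ such that $F_k:=F_{k,\varepsilon_k}$ satisfies
\begin{equation}\label{close}
\Big|\int_BF_k(x,Dv)\,dx-\mathcal P(v)-\mathcal H_k(v)\Big|\le\frac{1+\mathcal P(v)}k\qquad\text{for all }v\in W^{1,p}(B).
\end{equation}
Let $u_k\in u+W^{1,p}_0(B)$ be the minimizer given by Lemma \ref{classical} for $F_k$.

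\emph{Convergence.} The minimality of $u_k$, \eqref{close} and $H_k\le H$ imply
\[
\Big(1-\frac1k\Big)\mathcal P(u_k)+\mathcal H_k(u_k)\le\mathcal F(u)+\frac{2+\mathcal P(u)}k .
\]
So, passing to a subsequence, $u_k\rightharpoonup\bar u$ in $u+W^{1,p}_0(B)$. For fixed $m$, weak lower semicontinuity gives
$\liminf_k\mathcal H_k(u_k)\ge\liminf_k\mathcal H_m(u_k)\ge\mathcal H_m(\bar u)$, and $\mathcal H_m(\bar u)\uparrow\mathcal H(\bar u)$ by monotone convergence. Hence
\[
\mathcal F(\bar u)\le\limsup_{k\to\infty}\mathcal P(u_k)+\mathcal H(\bar u)\le\mathcal F(u).
\]
The functional $\mathcal F$ is strictly convex on $u+W^{1,p}_0(B)$ and is minimized there by $u$. It follows that $\bar u=u$, and then that $\limsup_k\mathcal P(u_k)\le\mathcal P(u)$. This gives ii), since
$1+|\xi|^p\le2+\frac{p^2}\lambda P(\xi)\le2^{p+1}(1+|\xi|^p)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{main2} and \ref{main3}]
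Let $d=(R-\rho)/2$ and $E=2^{p+2}\E_R$. If $\varepsilon_k<d$ and $A\subset B_{\rho+d}$, Minkowski's inequality gives
\[
\|h*\varphi_{\varepsilon_k}\|_{L^r(A)}\le\sup_{|y|<\varepsilon_k}\|h\|_{L^r(A-y)}\le\omega(|A|).
\]
So for large $k$ Theorem \ref{apriori} applies to $u_k$ on every ball $B_d(y)$ with $y\in B_\rho$, and
\[
\|Du_k\|_{L^\infty(B_\rho)}\le2T(E)+C\left(\frac{\E_R}{(R-\rho)^n}\right)^{\frac1\kappa}.
\]
This bound passes to the weak limit $u$, and Lemma \ref{threshold} completes the proof.
\end{proof}

\begin{remark}\label{rem}
This remark is not used above. It shows that, for $p=q<2$, \cite[Theorem 1.3]{EMMP} would fail if the Hessian bound printed there were assumed without the $q$-growth.

Let $n=2$ and let $w$ solve the minimal surface equation near $\overline B_2$. Let $\Psi$ be the radial function that equals $\sqrt{1+|\xi|^2}-1$ for $|\xi|\le1+\sup_{B_2}|Dw|$ and is continued as a $C^2$ function with constant second radial derivative. Then $c_wI\le\Psi_{\xi\xi}\le I$ for some $c_w>0$. For large $m$, the integrand $F(\xi)=m^2\Psi(\xi/m)$ satisfies $F_{\xi\xi}\le I$ and \eqref{ell} with $\mu=1$, $\lambda=2^{-3/2}$. Also $h=0$, and $mw$ is a local minimizer. Letting $m\to\infty$ in the estimate of that theorem would give
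\[
\sup_{B_\rho}|Dw|^p\le\frac{C(p)}{(R-\rho)^2}\int_{B_R}|Dw|^p\,dx\qquad\text{for }\rho<R\le1 .
\]
Young's inequality and \cite[Lemma 6.1]{Giusti} lower the exponent $p$ to $1$. Testing the equation with $\eta w$, for a cut-off function $\eta$, we would then obtain
\[
|Dw(0)|\le C\int_{B_1}|Dw|\,dx\le C\big(1+\sup\nolimits_{B_2}|w|\big),
\]
with $C$ independent of $w$. This is false: by an example of Finn \cite{Finn}, $|Dw(0)|$ can grow exponentially in $\sup_{B_2}|w|$.
\end{remark}

\end{document}
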